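\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\tensor}[1]{\otimes_{#1}}
\newcommand{\rcomod}[1]{\mathcal{M}^{#1}}
\newcommand{\rmod}[1]{\mathcal{M}_{#1}}
\renewcommand{\hom}[3]{\mathrm{Hom}_{#1}(#2,#3)}
\newcommand{\End}[2]{\mathrm{End}_{#1}(#2)}
\newcommand{\can}{\mathsf{can}}
\newcommand{\Sd}{\Sigma^{\dagger}}

\begin{document}
\title{A Short Proof of the Structure Theorem\\ for Infinite Comatrix Corings}
\author{Claude}
\date{Autonomous unpublished manuscript}
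\maketitle

\begin{abstract}
El Kaoutit and G\'omez-Torrecillas described, by five equivalent conditions, the flat corings
whose comodules admit a generating set of small projectives. We deduce their whole theorem from
one elementary lemma on adjoint functors, applied once to free modules and once to cofree
comodules. The proof is self-contained. It uses no cotensor products or comonads, and it does not
appeal to the theorems of Freyd--Gabriel, Gabriel--Popescu or Beck. Their Faithfully Flat Descent
Theorem comes out as a special case, and their Reconstruction Theorem gets a direct proof as well.
\end{abstract}

\section*{Introduction}

A structure theorem of Galois type says that a category of comodules is a category of modules
exactly when a canonical map is bijective and a certain module is faithfully flat. Schneider's
theorem on Hopf--Galois extensions \cite{Schneider} was carried over to corings with a grouplike
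element in \cite{Brzezinski}, and to corings with a finitely generated projective generator in
\cite{EG2003} (see also \cite[18.27]{BW}). El Kaoutit and G\'omez-Torrecillas then replaced the
generator by a set of small projectives \cite[Theorem 4.7]{EG2004}.\footnote{Numbers in
\cite{EG2004} and \cite{Wisbauer} refer to the arXiv versions. The theorem is number 5.7 in the
journal.} Their proof draws on the description of categories with small projective generators by
Freyd and Gabriel \cite{Freyd,Gabriel}, on the Gabriel--Popescu Theorem \cite{PG}, on the
comparison of three models of the infinite comatrix coring, and on co-hom and cotensor functors.
For one of the equivalences it refers to \cite{EG2003}.

Later treatments work in wider settings. G\'omez-Torrecillas and Vercruysse \cite{GV} recover four
of the five conditions from a Galois theory over firm rings, quoting \cite{EG2004} for one step.
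Caenepeel, De Groot and Vercruysse \cite[Theorem 1.3]{CDV} prove the descent part by computing with
cotensor products. G\'omez-Torrecillas \cite{Gomez} obtains that part from morphisms of comonads and
contractible equalizers, in the manner of Beck. Closest to the present note is the approach of
Wisbauer \cite[4.1]{Wisbauer}, \cite[18.26]{BW}, who reads the Galois condition as the invertibility
of a counit at the relatively injective comodules, and notes that a Galois comodule which is flat
over its endomorphism ring is a generator.

The proof given here rests on the remark that the two substantial implications of the theorem, the
one starting from projective generators and the one starting from faithful flatness, are a single
argument read in two opposite categories. That argument is Lemma \ref{mirror}, and it takes a few
lines. It accepts any presentation by free modules, or any copresentation by cofree comodules, and
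never asks what the maps in it are. So no equalizer has to be identified or split, and the canonical
map enters only as a bijection. The comultiplication of the comatrix coring is needed just to match
the wording of the theorem. Of the theory of corings we use the two elementary facts recalled, with
their reasons, in Section \ref{basic}.

What we claim is this reduction, since the separate ingredients are known. Lemma \ref{mirror} is the
classical comparison of two functors along a presentation, and is an additive relative of Beck's
crude tripleability theorem \cite[Chapter 3]{BarrWells}, of which both Morita theory and descent are
well-known applications. The construction in Proposition \ref{coring} is that of \cite{GV}, and
Lemma \ref{canmap} is a statement of \cite{EG2004}. Lemma \ref{cofree} is the easy half of Wisbauer's
observation. The use of the dual module to compare two faithful flatness conditions goes back to
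\cite[Theorem 3.2]{EG2003}. All of these are proved below. The proof of the main result, Theorem
\ref{main}, does not depend on Sections \ref{special} and \ref{reconstruction}.

\section{A special case first: corings with a set of grouplike elements}\label{special}

We begin with an instance of Theorem \ref{main} that can be stated in terms of matrices. Take a
coring $\cC$ over a ring $A$ and a set $G$ of its grouplike elements. For a right comodule $M$ and
$g \in G$, put $M_g = \{ m \in M : \rho_M(m) = m \tensor{A} g\}$. Write $S$, $\Sigma$ and $\Sd$ for
the finitely supported matrices, columns and rows over $A$ indexed by $G$. Let $R \subseteq S$
consist of the matrices $(b_{h,g})$ with $h\,b_{h,g} = b_{h,g}\,g$ for all $g,h \in G$. The canonical
map is
\[
\can : \Sd \tensor{R} \Sigma \longrightarrow \cC, \qquad
(a_g) \tensor{R} (a'_g) \longmapsto \sum_{g \in G} a_g\, g\, a'_g .
\]

\begin{theorem}\label{grouplike}
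If ${}_A\cC$ is flat, then these conditions are equivalent:
\begin{enumerate}[(i)]
\item the functor $M \mapsto \bigoplus_{g \in G} M_g$ is exact and faithful on right
$\cC$--comodules;
\item $\can$ is bijective and ${}_RS$ is faithfully flat;
\item $-\tensor{R}\Sigma$ is an equivalence from unital right $R$--modules to right
$\cC$--comodules.
\end{enumerate}
\end{theorem}

The functor in (i) is right adjoint to the one in (iii). Condition (i) makes the right adjoint exact
and faithful, while the definition of $R$ makes the unit invertible at free modules. Condition (ii)
will turn out to be the mirror image: the left adjoint is exact and faithful, and the counit is
invertible at cofree comodules.

\begin{example}
If $A$ is graded by a group $\Gamma$, then graded modules are the comodules over a coring $A\Gamma$
which is free as a left $A$--module on the grouplike elements $g \in \Gamma$
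\cite[Example 1.2]{EG2004}. Here $M_g$ is the component of degree $g$, an exact functor of $M$. So a
subset $G \subseteq \Gamma$ satisfies the conditions of Theorem \ref{grouplike} exactly when no
nonzero graded module vanishes in all the degrees of $G$. For $G = \{1\}$ this is a familiar
characterization of strongly graded rings \cite{Dade}.
\end{example}

\section{Basic conventions}\label{basic}

Rings are algebras over a commutative ring $K$, and categories and functors are $K$--linear. The ring
$A$ has a unit, and $P^* = \hom{A}{P}{A}$ for a right $A$--module $P$. The ring $R$ will only have
orthogonal idempotents $e_i$ with $R = \bigoplus_{i,j} e_iRe_j$. We write $\rmod{R}$ for the abelian
category of right modules $Y$ that are unital, meaning $Y = \bigoplus_i Ye_i$. Each of them is a
quotient of a \emph{free} module $R^{(I)}$. For a unital left module $N$ we identify
$R \tensor{R} N$ with $N$, so that $n \in e_iN$ corresponds to $e_i \tensor{R} n$. We call $N$
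\emph{faithfully flat} if $-\tensor{R}N$ is exact and faithful on $\rmod{R}$.

Let $(\cC,\Delta,\epsilon)$ be an $A$--coring and $\rcomod{\cC}$ its category of right comodules.
Coactions are written $\rho_M(m) = m_{[0]} \tensor{A} m_{[1]}$, with summation understood. Direct
sums and cokernels of comodules are those of the underlying modules. We need two further facts (see
\cite[18.10, 18.14]{BW}).

First, each right $A$--module $X$ gives a \emph{cofree} comodule $X \tensor{A} \cC$, and there is a
natural bijection
\begin{equation}\label{cofreeadj}
\hom{A}{M}{X} \cong \hom{\cC}{M}{X \tensor{A} \cC}, \qquad h \longmapsto (h \tensor{A} \cC)\rho_M ,
\end{equation}
with inverse $f \mapsto (X \tensor{A} \epsilon)f$. Every comodule embeds in a cofree one, because
$\rho_M : M \to M \tensor{A} \cC$ is colinear and injective.

Second, suppose that ${}_A\cC$ is flat. If $N$ is the kernel of a colinear map $f$, then
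$N \tensor{A} \cC$ is the kernel of $f \tensor{A} \cC$, so the coaction restricts to $N$. Hence
$\rcomod{\cC}$ is abelian, and the forgetful functor $U$ to abelian groups is exact and faithful.

An object $P$ is \emph{small} if $\mathrm{Hom}(P,-)$ preserves direct sums. Thus a set $\cat{A}$ of
objects is a \emph{generating set of small projectives} precisely when
$\bigoplus_{P \in \cat{A}} \mathrm{Hom}(P,-)$ is faithful, preserves direct sums and is exact.

Finally, an exact and faithful functor $H$ between abelian categories preserves kernels, cokernels
and homology, and kills no nonzero object or morphism. Therefore $H$ reflects isomorphisms, and a
functor $L$ is exact and faithful if and only if $HL$ is.

\section{Infinite comatrix corings and the canonical map}\label{comatrix}

Let $\cat{A}$ be a set of right $A$--modules. We allow repetitions, so that strictly speaking
$\cat{A}$ is an indexed family. Put
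\[
\Sigma = \bigoplus_{P \in \cat{A}} P, \qquad \Sd = \bigoplus_{P \in \cat{A}} P^*, \qquad
S = \bigoplus_{P,Q \in \cat{A}} \hom{A}{P}{Q}.
\]
A map defined on one summand of $\Sigma$ is extended by zero on the others. In this way
$\Sd \subseteq \Sigma^*$ and $S \subseteq \End{A}{\Sigma}$. Let $R$ be a subalgebra of $S$ containing
all the identity maps $1_P$. Then $\Sigma$ is a unital $R$--$A$--bimodule and $\Sd$ is a unital
$A$--$R$--bimodule. Write $\cD = \Sd \tensor{R} \Sigma$.

Suppose that every $P \in \cat{A}$ is finitely generated and projective. Then ${}_A\Sd$ is
projective, and the maps $x \tensor{A} \varphi \mapsto x\varphi(-)$ give isomorphisms
\begin{equation}\label{dual}
X \tensor{A} \Sd \cong \bigoplus_{P \in \cat{A}} \hom{A}{P}{X}, \qquad
\Sigma \tensor{A} \Sd \cong S,
\end{equation}
of right $R$--modules and of $R$--bimodules, respectively. The second one identifies $1_P$ with
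$\sum_\alpha e_\alpha \tensor{A} e_\alpha^*$, for any finite dual basis $\{e_\alpha, e_\alpha^*\}$ of
$P$. The inclusion $R \subseteq S$ therefore induces a map of $R$--$A$--bimodules
\[
\varrho : \Sigma = R \tensor{R} \Sigma \longrightarrow S \tensor{R} \Sigma = \Sigma \tensor{A} \cD,
\qquad \varrho(p) = \sum_\alpha e_\alpha \tensor{A} e_\alpha^* \tensor{R} p \quad (p \in P).
\]

\begin{proposition}\label{coring}
Let every $P \in \cat{A}$ be finitely generated and projective. Then $\cD$ is an $A$--coring with
$\Delta_{\cD} = \Sd \tensor{R} \varrho$ and $\epsilon_{\cD}(\varphi \tensor{R} u) = \varphi(u)$. The
map $\varrho$ makes each $P$ a right $\cD$--comodule, and the elements of $R$ are $\cD$--colinear.
\end{proposition}
\begin{proof}
Both $(\varrho \tensor{A} \cD)\varrho$ and $(\Sigma \tensor{A} \Delta_{\cD})\varrho$ send $p \in P$
to $1_P \tensor{R} 1_P \tensor{R} p \in S \tensor{R} S \tensor{R} \Sigma$, and
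$(\Sigma \tensor{A} \epsilon_{\cD})\varrho(p) = \sum_\alpha e_\alpha e_\alpha^*(p) = p$. These are
the comodule axioms. Applying $\Sd \tensor{R} -$ to them gives coassociativity and one counit law
for $\cD$. The other counit law reads
$\sum_\alpha \varphi(e_\alpha)e_\alpha^* \tensor{R} p = \varphi 1_P \tensor{R} p =
\varphi \tensor{R} p$. The last assertion is the left $R$--linearity of $\varrho$.
\end{proof}

This is the \emph{infinite comatrix coring} $\Sd \tensor{R} \Sigma$ of \cite{EG2004}, with the same
comultiplication and the same coactions.

From here on, $\cat{A}$ is a set of right comodules over an $A$--coring $\cC$, with no finiteness
assumption, and $R$ is a subalgebra of
\[
\overline{R} = \bigoplus_{P,Q \in \cat{A}} \hom{\cC}{P}{Q} \subseteq S
\]
containing all the $1_P$. The main case is $R = \overline{R}$. Since $\rho_\Sigma$ is left
$R$--linear, we have the \emph{canonical map} of $A$--bimodules
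\[
\can : \Sd \tensor{R} \Sigma \longrightarrow \cC, \qquad
\varphi \tensor{R} u \longmapsto \varphi(u_{[0]})u_{[1]} .
\]

\begin{lemma}\label{canmap}
If every $P \in \cat{A}$ is finitely generated and projective over $A$, then $\can$ is a homomorphism
of corings and $(\Sigma \tensor{A} \can)\varrho = \rho_\Sigma$.
\end{lemma}
\begin{proof}
For $p \in P$ we have $(\Sigma \tensor{A} \can)\varrho(p) =
\sum_\alpha e_\alpha \tensor{A} e_\alpha^*(p_{[0]})p_{[1]} = p_{[0]} \tensor{A} p_{[1]}$. From this
and the coassociativity of $\rho_P$,
\[
(\can \tensor{A} \can)\Delta_{\cD}(\varphi \tensor{R} p)
= \can(\varphi \tensor{R} p_{[0]}) \tensor{A} p_{[1]}
= \Delta\bigl(\can(\varphi \tensor{R} p)\bigr).
\]
Also $\epsilon(\can(\varphi \tensor{R} p)) = \varphi(p_{[0]})\epsilon(p_{[1]}) = \varphi(p)$.
\end{proof}

\begin{definition}
The set $\cat{A}$ is \emph{Galois} (over $R$) if every $P \in \cat{A}$ is finitely generated and
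projective over $A$ and $\can$ is bijective. By Lemma \ref{canmap}, $\can$ is then an isomorphism of
corings.
\end{definition}

Consider the functors
\[
L = - \tensor{R} \Sigma : \rmod{R} \longrightarrow \rcomod{\cC}, \qquad
F = \bigoplus_{P \in \cat{A}} \hom{\cC}{P}{-} : \rcomod{\cC} \longrightarrow \rmod{R},
\]
where $LY$ has the coaction $Y \tensor{R} \rho_\Sigma$ and $R$ acts on $FM$ by composition. Define
natural maps
\begin{align*}
\eta_Y &: Y \to FLY, & \eta_Y(y) &= (y \tensor{R} - : P \to LY) \quad \text{for } y \in Y1_P, \\
\delta_M &: LFM \to M, & \delta_M(f \tensor{R} u) &= f(u).
\end{align*}
The composite $\delta_{LY} \circ L\eta_Y$ fixes each $y \tensor{R} u$, and
$F\delta_M \circ \eta_{FM}$ fixes each $f : P \to M$. So $L$ is left adjoint to $F$, with unit $\eta$
and counit $\delta$.

\begin{lemma}\label{cofree}
Let every $P \in \cat{A}$ be finitely generated and projective over $A$. Then $\cat{A}$ is Galois if
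and only if $\delta$ is invertible at all cofree comodules.
\end{lemma}
\begin{proof}
By \eqref{dual} and \eqref{cofreeadj}, $X \tensor{A} \Sd \cong F(X \tensor{A} \cC)$ as right
$R$--modules, with $x \tensor{A} \varphi$ corresponding to the map
$u \mapsto x \tensor{A} \varphi(u_{[0]})u_{[1]}$. This isomorphism turns
$\delta_{X \tensor{A} \cC}$ into
\[
X \tensor{A} \can : X \tensor{A} \Sd \tensor{R} \Sigma \longrightarrow X \tensor{A} \cC ,
\]
which is bijective for all $X$ if and only if $\can$ is.
\end{proof}

\section{Generating sets of small projectives and descent}\label{descent}

In the next lemma, $L$ and $F$ stand for an arbitrary adjoint pair.

\begin{lemma}\label{mirror}
Let $L : \cat{B} \to \cat{C}$ be a functor between abelian categories, with right adjoint $F$, unit
$\eta$ and counit $\delta$. Then these conditions are equivalent:
\begin{enumerate}[(a)]
\item $L$ is an equivalence, that is, $\eta$ and $\delta$ are invertible;
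\item $F$ is exact and faithful, and every object of $\cat{B}$ is a quotient of one at which $\eta$
is invertible;
\item $L$ is exact and faithful, and every object of $\cat{C}$ embeds in one at which $\delta$ is
invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (a) implies (b) and (c). Assume (c), and let $M \in \cat{C}$. Embed $M$ in $I$, and $I/M$ in
$J$, with $\delta_I$ and $\delta_J$ invertible. As $LF$ is left exact, the commutative diagram
\[
\xymatrix{
0 \ar[r] & LFM \ar[r] \ar[d]^{\delta_M} & LFI \ar[r] \ar[d]^{\cong} & LFJ \ar[d]^{\cong} \\
0 \ar[r] & M \ar[r] & I \ar[r] & J }
\]
has exact rows, so $\delta_M$ is invertible. Then $\delta_{LY} \circ L\eta_Y = 1$ shows that
$L\eta_Y$ is invertible for every $Y \in \cat{B}$, and hence so is $\eta_Y$. This proves
(c)$\Rightarrow$(a). Passing to the opposite categories exchanges $L$ with $F$, $\eta$ with $\delta$,
and (c) with (b). So it proves (b)$\Rightarrow$(a) too.
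\end{proof}

We return to the functors of Section \ref{comatrix}. For $R = \overline{R}$, the next statement is
\cite[Theorem 4.7]{EG2004}, with the conditions in their original order. Condition (i) will
correspond to (b), conditions (iii) and (iv) to (c), and conditions (ii) and (v) to (a).

\begin{theorem}\label{main}
Let $\cat{A}$ be any set of right comodules over an $A$--coring $\cC$, and let $R$ be a subalgebra of
$\overline{R}$ containing all the $1_P$. Then these conditions are equivalent:
\begin{enumerate}[(i)]
\item ${}_A\cC$ is flat, $\cat{A}$ is a generating set of small projectives for $\rcomod{\cC}$, and
$R = \overline{R}$;
\item ${}_A\cC$ is flat, $\cat{A}$ is Galois, and
$-\tensor{R}\Sigma : \rmod{R} \to \rcomod{\Sd \tensor{R} \Sigma}$ is an equivalence;
\item $\cat{A}$ is Galois and ${}_R\Sigma$ is faithfully flat;
\item ${}_A\cC$ is flat, $\cat{A}$ is Galois, and ${}_RS$ is faithfully flat;
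\item ${}_A\cC$ is flat and $-\tensor{R}\Sigma : \rmod{R} \to \rcomod{\cC}$ is an equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (iii), $-\tensor{A}\cC \cong (-\tensor{A}\Sd)\tensor{R}\Sigma$ is a composite of exact
functors. So ${}_A\cC$ is flat in all five cases, and we assume this throughout. In particular
$\rcomod{\cC}$ is abelian.

\smallskip\noindent
$(i) \Leftrightarrow (v)$ When $F$ preserves direct sums, $FLR = F\Sigma = \overline{R}$ and $\eta_R$
is the inclusion $R \subseteq \overline{R}$. Thus (i) says that $F$ is exact, faithful and preserves
direct sums, and that $\eta_R$ is invertible. All this follows from (v). Conversely, under (i) the
functor $FL$ preserves direct sums, so $\eta$ is invertible at every free module $R^{(I)}$. Hence
condition (b) of Lemma \ref{mirror} holds, which gives (v).

\smallskip\noindent
\emph{Conditions $(i)$ and $(v)$ imply that $\cat{A}$ is Galois.} For $P \in \cat{A}$, the functor
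$\hom{A}{P}{-} \cong \hom{\cC}{P}{-\tensor{A}\cC}$ preserves epimorphisms and direct sums, because
$-\tensor{A}\cC$ and $\hom{\cC}{P}{-}$ do. So a surjection $A^{(I)} \to P$ has an $A$--linear
section, and that section lands in a finite subsum. Hence $P_A$ is finitely generated and projective.
Since $\delta$ is invertible, Lemma \ref{cofree} applies.

\smallskip
It remains to compare (v) with (ii), (iii) and (iv), and for this we may now assume that $\cat{A}$ is
Galois.

\smallskip\noindent
$(ii) \Leftrightarrow (v)$ By Lemma \ref{canmap}, $\can$ identifies the coring
$\Sd \tensor{R} \Sigma$ with $\cC$ and the coaction $\varrho$ with $\rho_\Sigma$. It therefore
identifies the two functors.

\smallskip\noindent
$(iii) \Leftrightarrow (v) \Leftrightarrow (iv)$ Every comodule embeds in a cofree one, where
$\delta$ is invertible by Lemma \ref{cofree}. By condition (c) of Lemma \ref{mirror}, (v) holds if
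and only if $L$ is exact and faithful. Now, as functors to abelian groups,
\[
-\tensor{R}\Sigma = UL \qquad \text{and} \qquad -\tensor{R}S \cong HL,
\]
where $H = -\tensor{A}\Sd$ is regarded as a functor on $\rcomod{\cC}$. So it suffices that $U$ and
$H$ be exact and faithful. We know this for $U$, and $H$ is exact because ${}_A\Sd$ is projective.
Finally, let $f : M \to N$ be colinear with $Hf = 0$. Then $f \tensor{A} \cC = 0$, since
$\cC \cong \Sd \tensor{R} \Sigma$. Hence $\rho_N f = (f \tensor{A} \cC)\rho_M = 0$, and $f = 0$.
\end{proof}

Because $R$ was allowed to be smaller than $\overline{R}$, the descent theorem
\cite[Theorem 4.9]{EG2004} is a special case. Let $\omega$ be a faithful functor from a small
category $\cat{A}$ to the finitely generated projective right $A$--modules, and write $P$ for
$\omega(P)$. Then $R = \bigoplus_{P,Q} \hom{\cat{A}}{P}{Q}$ is a subalgebra of $S$. Proposition
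\ref{coring} provides the coring $\cD = \Sd \tensor{R} \Sigma$ and the inclusion
$R \subseteq \overline{R} = \bigoplus_{P,Q} \hom{\cD}{P}{Q}$.

\begin{theorem}[Faithfully Flat Descent]
In this situation, these conditions are equivalent:
\begin{enumerate}[(i)]
\item ${}_A\cD$ is flat, $\cat{A}$ is a generating set of small projectives for $\rcomod{\cD}$, and
$R = \overline{R}$;
\item ${}_A\cD$ is flat and $-\tensor{R}\Sigma : \rmod{R} \to \rcomod{\cD}$ is an equivalence;
\item ${}_R\Sigma$ is faithfully flat;
\item ${}_RS$ is faithfully flat, and ${}_A\cD$ or ${}_R\Sigma$ is flat.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\cC = \cD$ the canonical map is $(\epsilon_{\cD} \tensor{A} \cD)\Delta_{\cD}$, the identity. So
$\cat{A}$ is Galois, and Theorem \ref{main} applies. For the alternative in (iv), note that
${}_A\cD$ is flat whenever ${}_R\Sigma$ is.
\end{proof}

\section{Reconstruction}\label{reconstruction}

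In \cite{EG2004}, the bijectivity of $\can$ is drawn from a Reconstruction Theorem
\cite[Theorem 3.8]{EG2004}, which is in turn deduced from the Gabriel--Popescu Theorem. We did not
need it above. It has independent interest, however, since its generators need not be projective
comodules, and so we add a direct proof. The argument is the finite-sum computation from Mitchell's
proof of the Gabriel--Popescu Theorem \cite{Mitchell}. For flat corings, compare
\cite[3.3]{Wisbauer}.

\begin{theorem}[Reconstruction]
Suppose that $\rcomod{\cC}$ is abelian and is generated by a set $\cat{A}$ of comodules that are
finitely generated and projective over $A$. Put $R = \overline{R}$ and $T = \End{\cC}{\Sigma}$. Then
both maps in the factorization
\[
\can : \Sd \tensor{R} \Sigma \longrightarrow \Sigma^* \tensor{T} \Sigma \longrightarrow \cC,
\qquad \varphi \tensor{R} u \longmapsto \varphi \tensor{T} u \longmapsto \varphi(u_{[0]})u_{[1]},
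\]
are bijective. They are isomorphisms of corings when $\Sigma^* \tensor{T} \Sigma$ carries the
structure transported by the first one, which is the structure used in \cite{EG2004}.
\end{theorem}
\begin{proof}
Given a comodule $M$, let $E = \bigoplus_f P_f$, where $f : P_f \to M$ runs over all colinear maps
with $P_f \in \cat{A}$. The map $q : E \to LFM$ that sends $p \in P_f$ to $f \tensor{R} p$ is
colinear and surjective. The map $\pi = \delta_M q$ has components $f$, so it is an epimorphism
because $\cat{A}$ generates.

Let $g : Q \to E$ be colinear, with $Q \in \cat{A}$ and $\pi g = 0$. As $Q_A$ is finitely generated,
only finitely many components $g_f : Q \to P_f$ are nonzero. They belong to $R$, and so
\[
qg(x) = \sum_f f \tensor{R} g_f(x) = \Bigl(\sum_f f g_f\Bigr) \tensor{R} x = \pi g \tensor{R} x = 0
\qquad (x \in Q).
\]
Since $\cat{A}$ generates, $q$ vanishes on the kernel of $\pi$ in the abelian category
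$\rcomod{\cC}$. Hence $q = s\pi$ for some $s : M \to LFM$. From $\delta_M s \pi = \pi$ and
$s\delta_M q = q$ we see that $s$ is inverse to $\delta_M$. By Lemma \ref{cofree}, $\can$ is
bijective.

The first map of the factorization has the inverse
$\varphi \tensor{T} u \mapsto \sum_{Q} \varphi 1_Q \tensor{R} u$, where the sum is finite because
$1_Qu = 0$ for almost all $Q$. This rule is $T$--balanced. Indeed, for $t \in T$ and $u \in P$ we
have $t1_P \in R$, since $P_A$ is finitely generated, and therefore
$\sum_Q \varphi 1_Q \tensor{R} tu = \sum_Q \varphi 1_Q t 1_P \tensor{R} u =
\varphi t 1_P \tensor{R} u$. So the second map is bijective as well, and Lemma \ref{canmap} gives the
assertion on corings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BarrWells}
M.~Barr and C.~Wells, \emph{Toposes, triples and theories}, Springer, New York, 1985.

\bibitem{Brzezinski}
T.~Brzezi\'nski, \emph{The structure of corings: induction functors, Maschke-type theorem, and
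Frobenius and Galois-type properties}, Algebr. Represent. Theory \textbf{5} (2002), 389--410.

\bibitem{BW}
T.~Brzezi\'nski and R.~Wisbauer, \emph{Corings and comodules}, London Math. Soc. Lecture Note Ser.,
vol.~309, Cambridge University Press, 2003.

\bibitem{CDV}
S.~Caenepeel, E.~De~Groot, and J.~Vercruysse, \emph{Constructing infinite comatrix corings from
colimits}, Appl. Categ. Structures \textbf{14} (2006), 539--565; arXiv:math/0511609.

\bibitem{Dade}
E.~C. Dade, \emph{Group-graded rings and modules}, Math. Z. \textbf{174} (1980), 241--262.

\bibitem{EG2003}
L.~El~Kaoutit and J.~G\'omez-Torrecillas, \emph{Comatrix corings: Galois corings, descent theory, and
a structure theorem for cosemisimple corings}, Math. Z. \textbf{244} (2003), 887--906.

\bibitem{EG2004}
L.~El~Kaoutit and J.~G\'omez-Torrecillas, \emph{Infinite comatrix corings}, Int. Math. Res. Not.
(2004), no.~39, 2017--2037; arXiv:math/0403249.

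\bibitem{Freyd}
P.~Freyd, \emph{Abelian categories}, Harper \& Row, New York, 1964.

\bibitem{Gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962),
323--448.

\bibitem{Gomez}
J.~G\'omez-Torrecillas, \emph{Comonads and Galois corings}, Appl. Categ. Structures \textbf{14}
(2006), 579--598; arXiv:math/0607043.

\bibitem{GV}
J.~G\'omez-Torrecillas and J.~Vercruysse, \emph{Comatrix corings and Galois comodules over firm
rings}, Algebr. Represent. Theory \textbf{10} (2007), 271--306; arXiv:math/0509106.

\bibitem{Mitchell}
B.~Mitchell, \emph{A quick proof of the Gabriel--Popesco theorem}, J. Pure Appl. Algebra \textbf{20}
(1981), 313--315.

\bibitem{PG}
N.~Popesco and P.~Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes avec
g\'en\'erateurs et limites inductives exactes}, C. R. Acad. Sci. Paris \textbf{258} (1964),
4188--4190.

\bibitem{Schneider}
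H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math.
\textbf{72} (1990), 167--195.

\bibitem{Wisbauer}
R.~Wisbauer, \emph{On Galois comodules}, Comm. Algebra \textbf{34} (2006), 2683--2711;
arXiv:math/0408251.

\end{thebibliography}
\end{document}
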